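# The K-theory of $k[\mathrm{SL}_2(\mathbb F_q)]$ by counting conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Moselle's computation of $K_*(kG)$, where $G$ is $\mathrm{PSL}_2$, $\mathrm{PGL}_2$, $\mathrm{SL}_2$ or $\mathrm{GL}_2$ over $\mathbb F_{p^r}$ and $k$ is a finite field of characteristic $p$. The proof applies to every finite group with elementary abelian Sylow $p$-subgroups. It expresses the answer as a sum over the $p$-singular conjugacy classes.

## 1. Introduction

Throughout, $k$ is a finite field of characteristic $p$, $G$ is a finite group, and $J$ is the Jacobson radical of $kG$.

**Theorem A** (Moselle [M]). *Let $q=p^r$, and let $G$ be $\mathrm{PSL}_2(\mathbb F_q)$, $\mathrm{PGL}_2(\mathbb F_q)$, $\mathrm{SL}_2(\mathbb F_q)$ or $\mathrm{GL}_2(\mathbb F_q)$. Put $\varepsilon=\gcd(2,q-1)$, and let $C$ be $\varepsilon$, $1$, $\varepsilon^2$ or $q-1$, respectively. Then for $n>0$,*
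$$K_n(kG)\cong k^{a_n}\oplus K_n(kG/J),$$
*where*
$$\sum_n a_nx^n=C\,(1+x+x^2+\cdots)^{r-1}(x+2x^3+3x^5+\cdots).$$

**Previous work.** Hesselholt and Madsen [HM2] computed the K-theory of truncated polynomial algebras, which include the group algebras of cyclic $p$-groups. Speirs [S] simplified their proof. Vogeli [V] treated groups that have a Sylow subgroup of order $p$ and no element of order $p\ell$ for any prime $\ell\ne p$.

To my knowledge, Moselle's is the only previous proof of Theorem A. It has three stages.

1. It computes $\mathrm{TC}_*(k[C_p^r])$, together with the action of the diagonal torus. This uses the cyclic assembly theorem [LRRV], the rank one computations of [HM2] and [HN], and splitting arguments over the orbit category.
2. It passes to the Borel subgroup, using a pushout theorem for Frobenius groups and separate arguments for $\mathrm{SL}_2$ and $\mathrm{GL}_2$.
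3. It passes to $G$, using stable module categories and dévissage.

**What is new.** We replace all three stages by one direct calculation, which uses none of these tools and does not assume the case $G=C_p$. It also proves a more general theorem.

Call $g\in G$ *singular* if $p$ divides its order, and *regular* otherwise. Write $G_g$ for the centralizer of $g$, and put
$$P_g(x)=\sum_j \dim_k H_j(G_g;k)\,x^j .$$

**Theorem B.** *Suppose that the Sylow $p$-subgroups of $G$ are elementary abelian. Then for $n>0$,*
$$\mathrm{TC}_n(kG)\cong k^{a_n},\qquad K_n(kG)\cong k^{a_n}\oplus K_n(kG/J)$$
*as abelian groups, where*
$$\sum_n a_nx^n=\frac{x}{(1+x)(1-x^2)}\sum_{[g]\ \mathrm{singular}}P_g(x).$$
*The last sum runs over conjugacy classes.*

In particular, the constant $C$ of Theorem A turns out to be the number of singular conjugacy classes.

**The method.** We compute TC as the fibre of $\varphi-\mathrm{can}\colon \mathrm{TC}^-\to\mathrm{TP}$. The singular classes contribute $k^{a_n}$ to $\mathrm{TC}^-_n$ and nothing to $\mathrm{TP}_n$ (Lemma 1). The regular classes contribute equally to both (Lemma 2). It then suffices to show that $\varphi-\mathrm{can}$ is surjective (Lemma 3). The key point is that the polynomial grading of $k[C_p^r]$ provides preimages by a one-line recursion.

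**Credit for ideas.** The separation of regular and singular classes appears in [M, §2.3]. A cancellation of two copies of group homology, like the one that ends our proof, appears for $C_p^r$ in [M, §3.2]. Our use of Connes' operator follows Speirs' treatment of weights prime to $p$ [S]. The recursion was suggested by the Witt vector action on the K-theory of graded rings [W], although we do not use that result.

## 2. Standard facts

Write $\mathbb T$ for the circle group, $T=\mathrm{THH}(k)$, and $W=W(k)$ for the Witt vectors, with Frobenius $F$. For a $\mathbb T$-space $Y$, write $T[Y]=T\otimes\Sigma^\infty_+Y$. Tensor products of modules are over $\mathbb Z_p$ unless marked otherwise.

**(a) Trace methods.** For a $k$-algebra $A$, put $\mathrm{TC}^-(A)=\mathrm{THH}(A)^{h\mathbb T}$ and $\mathrm{TP}(A)=\mathrm{THH}(A)^{t\mathbb T}$. These spectra are already $p$-complete, and there is a natural fibre sequence [NS, Corollary 1.5]
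$$\mathrm{TC}(A)\longrightarrow \mathrm{TC}^-(A)\xrightarrow{\ \delta=\varphi-\mathrm{can}\ }\mathrm{TP}(A).$$
All three functors are Morita invariant and preserve finite products. For a nilpotent ideal $I$, the trace $K(A,I)\to \mathrm{TC}(A,I)$ is an equivalence [DGM, Chapter 7].

**(b) The ground field** ([NS, §IV.4], [BMS, §6]). We have $\pi_*T=k[u]$ with $|u|=2$. The groups $\mathrm{TC}^-_i(k)$ and $\mathrm{TP}_i(k)$ vanish for odd $i$ and are free of rank one over $W$ for even $i$. For even $i$:

- if $i>0$, then $\varphi$ is bijective and $\mathrm{can}$ is divisible by $p$;
- if $i<0$, then $\mathrm{can}$ is bijective and $\varphi$ is divisible by $p$;
- if $i=0$, then both rings are $W$, with $\mathrm{can}=1$ and $\varphi=F$.

Hence for every $k$-algebra, $\mathrm{can}$ is $W$-linear and $\varphi$ is $F$-semilinear. Also $\tau_{\ge0}\mathrm{TC}(k)=\mathbb Z_p$. By adjunction, $T$ is an algebra in cyclotomic spectra over $\mathbb Z_p$ with its trivial cyclotomic structure.

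**(c) Monoid algebras** ([HM1], [NS, §IV.3], [S, §4]). For a pointed monoid $\Pi$ with monoid algebra $k(\Pi)$, there is a natural equivalence of cyclotomic $T$-modules
$$\mathrm{THH}(k(\Pi))\simeq T\otimes B^{\mathrm{cy}}\Pi .$$
The Frobenius on the right is induced by that of $T$ and by the map $\psi$ of the cyclic bar construction that repeats a word $p$ times.

For a group this reads $\mathrm{THH}(kG)\simeq T[L]$, where
$$L=\mathrm{Map}(\mathbb T,BG)=\coprod_{[g]}L_g,\qquad L_g\simeq BG_g.$$
The action $\mathbb T\times L_g\to L_g$ is induced by the homomorphism $\mathbb Z\times G_g\to G_g$, $(i,c)\mapsto g^ic$. The map $\psi$ is precomposition with the $p$-th power map of $\mathbb T$. We view it as a $\mathbb T$-map $p^*L\to L$, where $p^*$ restricts the action along that power map.

**(d) Sums and products.** Let $X=\bigoplus_{j\ge 0}X_j$ be a sum of connective spectra with $\mathbb T$-action whose connectivities tend to infinity. This sum is also a product, and the same holds after taking homotopy orbits. Therefore
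$$X^{h\mathbb T}=\prod_j X_j^{h\mathbb T},\qquad X^{t\mathbb T}=\prod_j X_j^{t\mathbb T}.$$

In §§3–5, the Sylow $p$-subgroups of $G$ are assumed to be elementary abelian.

## 3. The singular classes

**Lemma 1.** *If $g$ is singular, then $T[L_g]^{t\mathbb T}=0$, and $\pi_*(T[L_g]^{h\mathbb T})$ is a graded $k$-vector space with Poincaré series*
$$\frac{x\,P_g(x)}{(1+x)(1-x^2)}.$$

*Proof.* Let $E$ be a Sylow $p$-subgroup of $G_g$. The $p$-part $v\neq1$ of $g$ is central in $G_g$, so the transfer $G_g\to E$ sends $g$ to $v^{[G_g:E]}\ne1$. Since $E$ is elementary abelian, there is a homomorphism $\chi\colon G_g\to\mathbb F_p$ with $\chi(g)=1$. We regard it as a class in $H^1(L_g;k)$.

Let $d$ be Connes' operator, the degree one operator given by the action of the fundamental class of $\mathbb T$. The action map pulls $\chi$ back to $\tau\times1+1\times\chi$, where $\tau$ is the standard generator of $H^1(\mathbb T;k)$. Therefore
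$$\chi\cap da=\pm a\pm d(\chi\cap a)\qquad\text{for } a\in H_*(L_g;k).$$
So every cycle is a boundary, and the complex $(H_*(L_g;k),d)$ is exact.

Now consider $M=\pi_*T[L_g]\cong k[u]\otimes_kH_*(L_g;k)$ with its own Connes operator $d$. Here $d\circ d=\eta\, d=0$. Also $d$ is $k[u]$-linear, because it is a derivation and $\pi_*T$ is concentrated in even degrees. The equivariant truncation $T\to k$ gives a short exact sequence of complexes
$$0\to M_{*-2}\xrightarrow{\ u\ }M_*\to H_*(L_g;k)\to0 .$$
Thus $u$ acts bijectively on the homology of $(M,d)$. As $M$ is bounded below, $(M,d)$ is exact.

The Tate and homotopy fixed point spectral sequences have $E^2$-terms $M[t^{\pm1}]$ and $M[t]$, with $|t|=-2$. Their first differential is $t^ia\mapsto t^{i+1}da$ [H, Lemma 1.4.2]. So the first $E^3$-term is zero, and the second is $\ker d$, concentrated in the column $t^0$. Both spectral sequences are conditionally convergent and collapse, so they converge strongly. Hence
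$$T[L_g]^{t\mathbb T}=0,\qquad \pi_*(T[L_g]^{h\mathbb T})=\ker d.$$
Finally, exactness gives $\dim M_n=\dim(\ker d)_n+\dim(\ker d)_{n+1}$ for all $n\in\mathbb Z$. Since $M$ has Poincaré series $P_g(x)/(1-x^2)$, the formula follows. ∎

## 4. The regular classes

Let $L_{\mathrm{reg}}\subset L$ be the union of the components indexed by regular classes. It is preserved by $\psi$. Put
$$H_j=H_j(L_{\mathrm{reg}};\mathbb Z_p)=\bigoplus_{[h]\ \mathrm{regular}}H_j(G_h;\mathbb Z_p).$$

**Lemma 2.** *The map $\psi_*$ is an automorphism of $H_j$. There are $W$-linear isomorphisms, natural in $G$,*
$$\pi_n(T[L_{\mathrm{reg}}]^{h\mathbb T})\cong\prod_{j\ge0}\mathrm{TC}^-_{n-j}(k)\otimes H_j,\qquad
\pi_n(T[L_{\mathrm{reg}}]^{t\mathbb T})\cong\prod_{j\ge0}\mathrm{TP}_{n-j}(k)\otimes H_j,$$
*under which $\mathrm{can}$ becomes $\mathrm{can}\otimes1$ and $\varphi$ becomes $\varphi\otimes\psi_*$.*

*Proof.* Choose an integer $e\ge 1$, prime to $p$, that kills every regular element. When comparing groups, use the same $e$ for all of them. Put $\Gamma=B(\mathbb Z/e)$. Then $L_{\mathrm{reg}}=\mathrm{Map}(\Gamma,BG)$, and $\mathbb T=B\mathbb Z$ acts on it through $\Gamma$. The map $\psi$ is precomposition with the automorphism $p$ of $\Gamma$. So $\psi$ is an equivalence, and it descends to a self-equivalence $\sigma$ of $Y=(L_{\mathrm{reg}})_{h\Gamma}$.

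The projection $L_{\mathrm{reg}}\to Y$ is equivariant for the trivial $\mathbb T$-action on $Y$. It is a $\mathbb Z_p$-homology equivalence, because its fibre $\Gamma$ is $\mathbb Z_p$-acyclic. Hence, by (b),
$$T[L_{\mathrm{reg}}]\simeq T\otimes_{\mathbb Z_p}D,\qquad D=C_*(Y;\mathbb Z_p).$$
The Frobenius is the one obtained from the trivial cyclotomic structure on $D$, composed with $1\otimes\sigma$.

Since $\mathbb Z_p$ is a principal ideal domain, $D\simeq\bigoplus_j\Sigma^jH_j$. Each $H_j$ has a two-term resolution by finite free modules, and $\mathrm{TC}^-_*(k)$ is torsion-free. Therefore
$$\pi_n\big((T\otimes_{\mathbb Z_p}\Sigma^jH_j)^{h\mathbb T}\big)=\mathrm{TC}^-_{n-j}(k)\otimes H_j,$$
and likewise for the Tate construction. For the trivial cyclotomic structure, the two maps between these groups are $\mathrm{can}\otimes 1$ and $\varphi\otimes1$. Now (d) gives the product formulas.

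It remains to identify the maps induced by $\sigma$ and by group homomorphisms. A map of complexes $\bigoplus\Sigma^jH_j\to\bigoplus\Sigma^jH'_j$ consists of its maps on homology and of Ext components $\Sigma^jH_j\to\Sigma^{j+1}H'_{j+1}$. The Ext components induce zero on the products above, since only factors with $j\equiv n \pmod 2$ are nonzero. So every such map acts through its effect on homology. This proves both naturality and the formula for $\varphi$. ∎

Fix $n>0$. On a factor with $j\ne n$, fact (b) shows that $\delta=\varphi\otimes\psi_*-\mathrm{can}\otimes1$ is an isomorphism plus a multiple of $p$. These factors are finitely generated $\mathbb Z_p$-modules, so $\delta$ is an isomorphism on each of them. The remaining factor, in both source and target, is
$$V_n=W\otimes H_n .$$
This is a finite $\mathbb F_p$-vector space. Indeed, by transfer, $H_n(G_h;\mathbb Z_p)$ is a quotient of the $n$-th homology of an elementary abelian $p$-group, which is finite and killed by $p$ by the Künneth formula.

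Adding the singular classes by Lemma 1, we obtain
$$\mathrm{TC}^-_n(kG)=N_n\oplus V_n\oplus k^{a_n},\qquad \mathrm{TP}_n(kG)=N'_n\oplus V_n,\qquad \delta\colon N_n\xrightarrow{\ \cong\ }N'_n. \tag{1}$$
Here $N_n$ and $N'_n$ are the products of the factors with $j\ne n$, and $a_n$ is the number defined in Theorem B.

## 5. Surjectivity

**Lemma 3.** *For $n>0$, the map $\delta\colon \mathrm{TC}^-_n(kG)\to\mathrm{TP}_n(kG)$ is surjective.*

*Proof.* **First let $G=E\cong C_p^r$.** Then $L_{\mathrm{reg}}\simeq BE$ is the space of constant loops, so $\psi_*=1$. By (1), it suffices to find a preimage of $w\otimes a\in V_n$ for each $w\in W$ and $a\in H_n$.

Let $z=1\otimes a\in V_n\subset\mathrm{TC}^-_n(kE)$. By Lemma 2,
$$\varphi(z)=\mathrm{can}(z)=1\otimes a .$$
The augmentation $kE\to k$ sends $z$ to zero, by naturality and because $n>0$.

Now write $kE=k[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$. This is the algebra of the pointed monoid $\Pi$ of monomials. Total degree gives a splitting $B^{\mathrm{cy}}\Pi=\bigvee_{m\ge0}B_m$ into weights, and repeating a word $p$ times multiplies its weight by $p$. An $s$-simplex other than the base point has weight at most $(s+1)r(p-1)$, so the connectivity of $B_m$ tends to infinity.

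By (c) and (d), the $W$-modules $\mathrm{TC}^-_n(kE)$ and $\mathrm{TP}_n(kE)$ are therefore the products of their weight components. The map $\mathrm{can}$ preserves weights, and $\varphi$ multiplies them by $p$. The augmentation is the projection to weight zero.

Thus $z=(z_m)_{m\ge1}$, and the equation $\varphi(z)=\mathrm{can}(z)$ says that
$$\varphi(z_{m/p})=\mathrm{can}(z_m)\qquad(m\ge1).$$
Here and below, a term with a non-integral index is zero. Define $w_m\in W$ recursively by
$$w_m=F(w_{m/p})-w\qquad(m\ge 1),$$
and put $y=(w_mz_m)_{m\ge1}$. Then
$$\delta(y)_m=F(w_{m/p})\,\varphi(z_{m/p})-w_m\,\mathrm{can}(z_m)=w\,\mathrm{can}(z_m).$$
So $\delta(y)=w\,\mathrm{can}(z)=w\otimes a$, as required.

**Now let $G$ be general.** For each regular class $[h]$, choose a Sylow $p$-subgroup $E_h$ of $G_h$, and put $A_h=\langle h\rangle\times E_h\le G_h$. The algebra $k\langle h\rangle$ is a product of finite fields $k_i$, so $kA_h=\prod_i k_iE_h$. By the first case, applied to each $k_i$, the map $\delta$ is surjective for $kA_h$.

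On the components indexed by $h$, the inclusion $A_h\le G$ induces $BA_h\to BG_h$. This is surjective on $\mathbb Z_p$-homology, since $[G_h:A_h]$ is prime to $p$. Lemmas 1 and 2 then show that
$$\bigoplus_{[h]\ \mathrm{regular}}\mathrm{TP}_n(kA_h)\longrightarrow\mathrm{TP}_n(kG)$$
is surjective. The lemma follows by naturality of $\delta$. ∎

## 6. Proofs of the theorems

*Proof of Theorem B.* Let $n>0$. By (a) and Lemma 3, applied in degrees $n$ and $n+1$, the sequence
$$0\to\mathrm{TC}_n(kG)\to\mathrm{TC}^-_n(kG)\xrightarrow{\ \delta\ }\mathrm{TP}_n(kG)\to0$$
is exact. Dividing out the isomorphism $N_n\to N_n'$ of (1) gives an exact sequence
$$0\to\mathrm{TC}_n(kG)\to V_n\oplus k^{a_n}\to V_n\to0 .$$
The last two groups are finite $\mathbb F_p$-vector spaces. Counting dimensions gives $\mathrm{TC}_n(kG)\cong k^{a_n}$.

The ring map $kG\to kG/J$ has a section, by the Wedderburn–Malcev theorem. Its target is a product of matrix algebras over finite fields, so $\mathrm{TC}_n(kG/J)=0$ by (a) and (b). Since $J$ is nilpotent, (a) gives
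$$K_n(kG)\cong K_n(kG,J)\oplus K_n(kG/J),\qquad K_n(kG,J)\cong\mathrm{TC}_n(kG,J)\cong\mathrm{TC}_n(kG).$$
This proves the theorem. ∎

*Proof of Theorem A.* The matrices $v(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix}$ give a Sylow $p$-subgroup $U\cong C_p^r$ of $G$. Let $Z\le G$ be the subgroup represented by scalar matrices.

Let $a,b\ne0$. A matrix that conjugates $v(a)$ to a scalar multiple of $v(b)$ preserves their common unique eigenline, so it is upper triangular. An upper triangular matrix with diagonal $(\lambda,\mu)$ conjugates $v(a)$ to $v(a\lambda/\mu)$. It follows that the centralizer of $v(a)$ in $G$ is $Z\times U$. It also follows that the number $c$ of classes of elements of order $p$ is the index in $\mathbb F_q^\times$ of the group of available ratios $\lambda/\mu$. This group is all of $\mathbb F_q^\times$ for $\mathrm{GL}_2$ and $\mathrm{PGL}_2$, and is the group of squares for $\mathrm{SL}_2$ and $\mathrm{PSL}_2$.

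The $p$-part of a singular element is conjugate to some $v(a)$ with $a\neq0$. Its prime-to-$p$ part commutes with its $p$-part, and so lies in $Z$. Hence there are exactly $c\cdot\#Z$ singular classes, each with centralizer conjugate to $Z\times U$:

| $G$ | $\mathrm{PSL}_2$ | $\mathrm{PGL}_2$ | $\mathrm{SL}_2$ | $\mathrm{GL}_2$ |
|---|---|---|---|---|
| $c$ | $\varepsilon$ | $1$ | $\varepsilon$ | $1$ |
| $\#Z$ | $1$ | $1$ | $\varepsilon$ | $q-1$ |

In each case $c\cdot\#Z=C$. Since $Z$ has order prime to $p$, every singular $g$ has $P_g(x)=(1-x)^{-r}$. Theorem B now gives
$$\sum_na_nx^n=\frac{Cx}{(1+x)(1-x^2)(1-x)^r}=C\cdot\frac1{(1-x)^{r-1}}\cdot\frac{x}{(1-x^2)^2},$$
which is the stated series. ∎

**Further examples.** The group $C_p^r$ has $p^r-1$ singular classes, so Theorem B gives the same series with $C=p^r-1$. This is the second main computation of [M].

For a new example, take the symmetric group $\Sigma_6$ and $p=3$. Two singular classes have centralizer $C_6$, and the other two have centralizer $C_3\times\Sigma_3$. Therefore
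$$\sum_na_nx^n=\frac{2x}{(1-x^2)^2}\left(1+\frac{1+x^3}{1-x^4}\right).$$
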